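# Sample Principal Components: Ordering Results, Optimal Shrinkage and Exact Tests of Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the sample covariance matrix of $n$ real or complex Gaussian vectors of dimension $p$, for arbitrary $n$, $p$ and population covariance. There are three main results: (i) given the sample eigenvalues, each sample eigenvector carries at least as much population variance, in expectation, as the next one; (ii) the ratios of consecutive sample eigenvalues increase jointly, in the usual stochastic order, with the population ratios; and (iii) when there are at most $k$ signals in white noise of unknown level, the trailing ratios are stochastically dominated by those of pure noise with $p-k$ variables and $n-k$ observations. The first result settles the order-preservation problem in covariance estimation for the Frobenius loss and a wide class of other losses. The second gives monotone power for the standard tests of sphericity, and the third gives the exact size of the Bartlett–Lawley test. The proofs condition on the locations of the eigenvalues and order the remaining randomness by coupling.

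## I. Introduction

The eigendecomposition of a sample covariance matrix is the first step in principal component analysis, adaptive beamforming and blind signal detection. Two practices are common to these applications: i) rank the sample eigenvectors by their eigenvalues, and ii) when the noise level is unknown, read large eigenvalue ratios as evidence of signal. Both are justified when the sample is much larger than the dimension. With few observations, however, the sample eigenvectors can be far from the population ones, and it is no longer clear that they even come in the right order.

To make this precise, let $\Sigma$ be the population covariance, and let $u_1,\dots,u_p$ be the sample eigenvectors with eigenvalues $\ell_1\ge\dots\ge\ell_p$. The *order-preservation problem* asks whether

$$\mathbb E[u_1^*\Sigma u_1\mid\ell]\ \ge\ \mathbb E[u_2^*\Sigma u_2\mid\ell]\ \ge\ \dots\ \ge\ \mathbb E[u_p^*\Sigma u_p\mid\ell]. \tag{1}$$

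These numbers are the eigenvalues of the best rotation-equivariant estimator of $\Sigma$ in mean squared error. Thus (1) says that optimal shrinkage never reverses two eigenvalues. In this paper, we prove (1) for every $\Sigma$, $n$ and $p$, and use it to order the eigenvalue ratios as well.

### A. Related Work

Stein's covariance estimator [2] can reverse the order of the eigenvalues, and he added an isotonizing step to repair it. Sheena and Takemura [3] proved that order-reversing equivariant estimators are inadmissible under Stein's loss. Their result rests on the analogue of (1) with $-\Sigma^{-1}$ in place of $\Sigma$. That case is special because $\Sigma^{-1}$ is the matrix in the exponent of the Gaussian density. It yields (1) when $\Sigma$ has two distinct eigenvalues, but not in general. Sheena [4] later tied order preservation to an inequality for zonal polynomials.

For the Frobenius loss, Ledoit and Péché [5] found the high-dimensional limit of the optimal rule, which underlies nonlinear shrinkage [6]. Its monotonicity and the practice of re-sorting the estimated eigenvalues are discussed in [7]. To our knowledge, (1) has remained open.

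Sample eigenvalues are known to increase stochastically with the population eigenvalues [8], and the noncentral analogue was proved recently [9]. These results do not order ratios. For the likelihood ratio test of sphericity, Gleser [10] proved unbiasedness, and Carter and Srivastava [11] proved that the power is monotone in the population ratios. Both use the special form of that statistic. We know of no such theorem for John's test [12], the largest-eigenvalue-to-trace test [13] or the condition number test [14].

For the number of signals in noise of unknown level, the test of Bartlett [15] and Lawley [16] is calibrated asymptotically. So are its high-dimensional successors, e.g., [17], [18], where white Wishart matrices of reduced size serve as approximations. With a known noise level, interlacing gives a finite-sample bound [19], and exact conditional tests exist for deterministic signals [20].

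We follow Dhillon, Kountouris and Andrews [1] in seeking stochastic orderings, and our coupling resembles theirs. They compare cellular networks without computing coverage: they condition on the base station locations, build the competing Gamma gains from shared exponential variables, and average a pathwise inequality. Here the locations are eigenvalue trajectories, and the shared variables are exponential clocks.

The dynamics we use are due to Dyson [21], and the equation for eigenvector moments appears in [22], [23]. The same equation is the linearization of the eigenvalue dynamics, so Lemma 2 below is an infinitesimal counterpart of the gap comparison lemma of Mangoubi and Vishnoi [24].

### B. Contributions and Outcomes

*Ordering of eigenvectors.* In Section III, we prove (1) with $\Sigma$ replaced by any non-decreasing function of $\Sigma$. The case $p>n$ is included.

*Ordering of eigenvalue ratios.* In the same section, we show that larger population ratios give stochastically larger sample ratios. The condition is also necessary if the ordering is to hold for every $n$.

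*Estimation and detection.* In Section IV, we show that sorting the eigenvalues of an equivariant estimator never increases its risk, for a class of losses that contains both Stein's loss and the Frobenius loss. We then extend the theorem of [11] to every test that is monotone in the ratios, and find the least favorable null distribution for tests of the number of signals.

## II. System Model

**Table I: Notation Summary**

| Notation | Description |
|---|---|
| $p;\ n;\ m$ | Dimension; sample size; $m=\min(n,p)$ |
| $\beta$ | $1$ for real data, $2$ for complex data |
| $\sigma_i;\ v_i$ | Population eigenvalues, in decreasing order; their eigenvectors |
| $\ell_a;\ u_a$ | Sample eigenvalues, in decreasing order; their eigenvectors |
| $K_{ia}$ | Conditional mean squared overlap of $v_i$ and $u_a$ |
| $R(\Sigma)$ | Vector of ratios $R_a=\ell_a/\ell_{a+1}$, $1\le a<m$ |
| $R^0_{p,n}$ | The vector $R(I)$ for $p$ variables and $n$ observations |

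### A. Observation Model

Let $G$ be a $p\times n$ matrix of independent standard real or circular complex Gaussian entries, and let $\Sigma$ be positive definite. The sample covariance matrix is

$$S=\tfrac1n\,\Sigma^{1/2}GG^*\Sigma^{1/2}=\sum_{a=1}^p\ell_a u_au_a^* .$$

Almost surely $\ell_1>\dots>\ell_m>0$, and the other eigenvalues vanish. Signs, phases and the basis of the null space are chosen uniformly at random. If a mean is estimated, $n$ is the number of observations minus one. By rotation invariance, we take $\Sigma=\operatorname{diag}(\sigma_1,\dots,\sigma_p)$ in the proofs.

### B. Overlap Model

Let $dU$ be Haar measure on the orthogonal ($\beta=1$) or unitary ($\beta=2$) group. For $b,\lambda\in\mathbb R^p$, define the probability measure $\mu_{b,\lambda}$ and the matrix $K$ by

$$\mu_{b,\lambda}(dU)\propto\exp\Big(\sum_{i,a}b_i\lambda_a|U_{ia}|^2\Big)dU,\qquad K_{ia}(b,\lambda)=\int|U_{ia}|^2\,\mu_{b,\lambda}(dU). \tag{2}$$

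The matrix $K$ is doubly stochastic and continuous in $(b,\lambda)$.

We also need an auxiliary model. Let $W(t)$ be a real symmetric or complex Hermitian Brownian motion, normalized so that $W(t)$ has density proportional to $\exp(-\beta\operatorname{tr}W^2/4t)$. Then $\mathbb E|W_{ac}(t)|^2=t$ for $a\neq c$. The following standard fact, proved in Appendix A, says that both models lead to (2).

**Lemma 1 (Conditional law of the eigenvectors).**

(a) Given $\ell$, the matrix $(u_1,\dots,u_p)$ has law $\mu_{b,\ell}$ with $b_i=-n\beta/(2\sigma_i)$.

(b) Given its eigenvalues $\lambda$, the eigenvector matrix of $(2/\beta)\operatorname{diag}(b)+W(1)$ has law $\mu_{b,\lambda}$.

Note that the vector $b$ in (a) is non-increasing.

## III. Ordering Results for Eigenvectors and Eigenvalue Ratios

This section contains the two ordering theorems. Neither requires evaluating the integral in (2). We begin with the order that we use.

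**Definition 1 (Usual stochastic order).** For random vectors, $Z\ge_{\rm st}Z'$ means that $\mathbb Eg(Z)\ge\mathbb Eg(Z')$ for every bounded measurable $g$ that is non-decreasing in each coordinate.

It suffices to check continuous $g$, and the order is preserved under convergence in distribution [25, Sec. 3.3]. By mollification, it suffices to check smooth bounded $g$ with bounded nonnegative partial derivatives.

### A. Ordering for Fixed Locations

Consider $p$ points that move on a line and exchange mass at rates equal to their inverse squared distances. Exchanges can jump over intermediate points, so it is not evident that an initial ordering survives. We regroup them into operations that do preserve it.

**Lemma 2 (Coupling by shared clocks).** Let $\lambda_1(t)>\dots>\lambda_p(t)$ be continuous on $[0,1]$, and let $f$ solve

$$f_a'(t)=\sum_{c\ne a}\frac{f_c(t)-f_a(t)}{(\lambda_a(t)-\lambda_c(t))^2},\qquad 1\le a\le p. \tag{3}$$

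If $f_1(0)\ge\dots\ge f_p(0)$, then $f_1(1)\ge\dots\ge f_p(1)$.

*Proof.* Put $\kappa_{ac}=(\lambda_a-\lambda_c)^{-2}$, and put $\kappa_{ac}=0$ if an index equals $0$ or $p+1$. For each interval $J=\{i,\dots,j\}$ with $1\le i<j\le p$, define

$$w_J=\kappa_{ij}-\kappa_{i-1,j}-\kappa_{i,j+1}+\kappa_{i-1,j+1}.$$

With $\lambda_0=\infty$ and $\lambda_{p+1}=-\infty$, we have

$$w_J=\int_{\lambda_i}^{\lambda_{i-1}}\!\int_{\lambda_{j+1}}^{\lambda_j}\frac{6}{(x-y)^4}\,dy\,dx\ \ge\ 0 .$$

Telescoping gives $\kappa_{ac}=\sum_{J\ni a,c}w_J$ for $a\ne c$.

Let $A_J$ be the operator that replaces the entries indexed by $J$ with their average and leaves the others unchanged. For $a\in J$,

$$\sum_{c\in J}(f_c-f_a)=|J|\,(A_Jf-f)_a .$$

Hence (3) can be written as

$$f'=\sum_J|J|\,w_J\,(A_Jf-f). \tag{4}$$

Attach to each interval $J$ an independent Poisson clock of rate $|J|w_J(t)$. The rates are bounded on $[0,1]$, so there are finitely many rings. Start a random vector at $F(0)=f(0)$, and replace $F$ by $A_JF$ whenever the clock of $J$ rings. Then $\mathbb EF(t)$ solves the linear equation (4), so $\mathbb EF(t)=f(t)$.

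Averaging a non-increasing vector over an interval leaves it non-increasing. Therefore $F_1(1)\ge\dots\ge F_p(1)$ for every realization of the clocks. Taking expectations proves the lemma. ∎

### B. Eigenvector Ordering

We use the following known description of matrix Brownian motion, which is [22, Th. 2.3] after a linear change of time. Let $\lambda(0)$ be strictly decreasing, let $u_a(0)$ be the $a$th coordinate vector, and let $Z$ be a matrix Brownian motion with the law of $W$. The system

$$d\lambda_a=dZ_{aa}+\sum_{c\ne a}\frac{dt}{\lambda_a-\lambda_c}, \tag{5}$$

$$du_a=\sum_{c\ne a}\frac{u_c\,dZ_{ca}}{\lambda_a-\lambda_c}-\frac12\sum_{c\ne a}\frac{u_a\,dt}{(\lambda_a-\lambda_c)^2} \tag{6}$$

has a unique strong solution. Almost surely the $\lambda_a$ never meet and the $u_a$ stay orthonormal. Moreover, $\sum_a\lambda_a(t)u_a(t)u_a(t)^*$ has the law of $\operatorname{diag}(\lambda(0))+W(t)$.

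The next lemma is the first-moment case of the eigenvector moment flow [22], [23]. Its short proof is included in Appendix A.

**Lemma 3.** For a fixed Hermitian matrix $\Theta$, the functions

$$f_a(t)=\mathbb E\big[u_a(t)^*\Theta u_a(t)\,\big|\,\lambda(s),\ 0\le s\le1\big]$$

solve (3).

We can now order the columns of the overlap matrix.

**Theorem 1 (Ordering of overlaps).** Let $b,\lambda,\theta\in\mathbb R^p$ be non-increasing. Then, for $1\le a<p$,

$$\sum_i\theta_iK_{ia}(b,\lambda)\ \ge\ \sum_i\theta_iK_{i,a+1}(b,\lambda). \tag{7}$$

The inequality is strict if $\lambda_a>\lambda_{a+1}$, $b_1>b_p$, and $\theta_i>\theta_{i+1}$ whenever $b_i>b_{i+1}$.

*Proof.* First suppose that $b$ is strictly decreasing. Run (5)–(6) from $\lambda(0)=2b/\beta$, and take $\Theta=\operatorname{diag}(\theta)$ in Lemma 3. Then $f(0)=\theta$. By Lemma 2, $f(1)$ is non-increasing for almost every eigenvalue trajectory.

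Now average over the trajectories with a given endpoint. By Lemma 1(b),

$$\mathbb E[f_a(1)\mid\lambda(1)]=\sum_i\theta_iK_{ia}(b,\lambda(1)).$$

So (7) holds almost surely at $\lambda=\lambda(1)$. Since $W(1)$ has an everywhere positive density, the support of $\lambda(1)$ consists of all non-increasing vectors. Continuity of $K$ gives (7) for every such $\lambda$, and then for every non-increasing $b$.

For strictness, put $D_k=\sum_{i\le k}(K_{ia}-K_{i,a+1})$. We have $D_k\ge0$ by (7), and $D_p=0$. Summation by parts gives

$$\sum_i\theta_i(K_{ia}-K_{i,a+1})=\sum_{k<p}(\theta_k-\theta_{k+1})D_k. \tag{8}$$

For $\theta=b$, the left side is the mean under $\mu_{b,\lambda}$ of

$$\zeta(U)=\sum_ib_i\big(|U_{ia}|^2-|U_{i,a+1}|^2\big).$$

The exponent in (2) equals $h\zeta+\xi$, where $h=(\lambda_a-\lambda_{a+1})/2>0$ and $\xi$ is unchanged by exchanging columns $a$ and $a+1$. This exchange preserves Haar measure and changes the sign of $\zeta$. Hence the mean of $\zeta$ is a positive multiple of $\int\zeta\sinh(h\zeta)e^{\xi}\,dU$.

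This integral is positive, because $\zeta$ is continuous and takes the value $b_1-b_p>0$. By (8), $D_k>0$ for some $k$ with $b_k>b_{k+1}$. Applying (8) to the given $\theta$ completes the proof. ∎

Lemma 1(a) and the choice $\theta_i=\varphi(\sigma_i)$ give the following consequence.

**Corollary 1 (Sample principal components are correctly ordered).** For every $n$, $p$, $\Sigma$ and every non-decreasing function $\varphi$,

$$\mathbb E[u_1^*\varphi(\Sigma)u_1\mid\ell]\ \ge\ \dots\ \ge\ \mathbb E[u_p^*\varphi(\Sigma)u_p\mid\ell].$$

In particular, (1) holds. If $\varphi$ is strictly increasing and $\Sigma$ is not a multiple of $I$, the inequality is strict wherever $\ell_a>\ell_{a+1}$.

**Remark 1 (Why the coupling is needed).** The column exchange used for strictness is the classical argument that handles Stein's loss. It covers $\theta=b$ and increasing affine functions of $b$. For other $\theta$ and $p\ge3$, the quantity $\sum_i\theta_i(|U_{ia}|^2-|U_{i,a+1}|^2)$ need not have the sign of $\zeta(U)$, so the symmetrized integrand can be negative.

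### C. Ordering Result for Eigenvalue Ratios

Assume $m\ge2$. Perturbing $\Sigma$ moves each $\log\ell_a$ at a speed determined by the overlaps of $u_a$. Theorem 1 orders the conditional means of these speeds.

**Theorem 2 (Ordering of eigenvalue ratios).** Suppose that

$$\frac{\sigma_i}{\sigma_{i+1}}\ \ge\ \frac{\sigma_i'}{\sigma_{i+1}'},\qquad 1\le i<p. \tag{9}$$

Then $R(\Sigma)\ge_{\rm st}R(\Sigma')$ for every $n\geq 2$. Conversely, if this ordering holds for every such $n$, then (9) holds.

*Proof.* Put $\theta_i=\log(\sigma_i/\sigma_i')$ and $\Theta=\operatorname{diag}(\theta)$. By (9), $\theta$ is non-increasing. For $0\le s\le1$, use the same matrix $G$ to define

$$\Sigma_s=\Sigma'e^{s\Theta},\qquad S_s=\tfrac1n\,\Sigma_s^{1/2}GG^*\Sigma_s^{1/2}.$$

The diagonal entries $(\sigma_i')^{1-s}\sigma_i^s$ of $\Sigma_s$ are non-increasing in $i$.

The nonzero eigenvalues of $S_s$ are those of $G^*\Sigma_sG/n$. With $C=\max_i|\theta_i|$, we have

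$$e^{-C|s-s'|}\Sigma_{s'}\preceq\Sigma_s\preceq e^{C|s-s'|}\Sigma_{s'}.$$

Hence $\log\ell_a(s)$ is $C$-Lipschitz for $a\le m$. At each fixed $s$, these eigenvalues are almost surely simple. Since $dS_s/ds=(\Theta S_s+S_s\Theta)/2$, first-order perturbation gives

$$\frac{d}{ds}\log\ell_a=u_a^*\Theta u_a .$$

Let $g$ be smooth and bounded, with bounded nonnegative partial derivatives. Dominated convergence, followed by conditioning on $\ell$, gives

$$\frac{d}{ds}\,\mathbb E\,g(\log R)=\sum_{a<m}\mathbb E\Big[\partial_ag(\log R)\;\mathbb E\big[u_a^*\Theta u_a-u_{a+1}^*\Theta u_{a+1}\,\big|\,\ell\big]\Big].$$

Every term is nonnegative by Lemma 1(a) and Theorem 1. Integrating over $s$ proves the ordering of $\log R$, and hence of $R$.

For the converse, let $n\to\infty$. Each sample ratio converges in probability to the corresponding population ratio. ∎

## IV. Estimation and Detection Performance

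We now apply the ordering results to estimating $\Sigma$, detecting a signal, and counting signals.

### A. Order Preservation in Covariance Estimation

An equivariant estimator has the form $\hat\Sigma=\sum_ad_a(\ell)u_au_a^*$, where $d_a>0$ and $d_a=d_c$ whenever $\ell_a=\ell_c$. It is *order-preserving* if $d_1\ge\dots\ge d_p$ almost surely.

**Definition 2 (Overlap loss).** An overlap loss is

$$L(\Sigma,\hat\Sigma)=\sum_{i,a}\psi(\sigma_i,d_a)\,|v_i^*u_a|^2,$$

where $\psi\ge0$, and $\psi(\sigma,x)-\psi(\sigma,y)$ is strictly increasing in $\sigma$ whenever $x<y$.

The choice $\psi=(\sigma-d)^2$ gives the Frobenius loss. More generally, $\|h(\hat\Sigma)-h(\Sigma)\|_F^2$ is an overlap loss for every strictly monotone $h$, including the inverse and the logarithm. So are Stein's loss, $\psi=d/\sigma-\log(d/\sigma)-1$, and its reverse, $\psi=\sigma/d-\log(\sigma/d)-1$.

**Theorem 3 (Sorting improves an estimator).** Let $\hat\Sigma$ be equivariant, with finite risk at $\Sigma$.

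(a) Under any overlap loss, sorting $d$ into non-increasing order does not increase the risk. The risk decreases strictly if $\hat\Sigma$ is not order-preserving and $\Sigma$ is not a multiple of $I$.

(b) Let $d^{\rm iso}$ be the Euclidean projection of $d$ onto the cone of non-increasing vectors. Under the Frobenius loss,

$$\mathbb E\|\hat\Sigma^{\rm iso}-\Sigma\|_F^2\ \le\ \mathbb E\|\hat\Sigma-\Sigma\|_F^2-\mathbb E\|d-d^{\rm iso}\|^2 .$$

*Proof.* (a) Given $\ell$, the expected loss is $\sum_{i,a}\psi(\sigma_i,d_a)K_{ia}$. If $d_a<d_{a+1}$, exchanging these two entries lowers it by

$$\sum_i\varphi(\sigma_i)(K_{ia}-K_{i,a+1}),\qquad\text{where }\varphi(\sigma)=\psi(\sigma,d_a)-\psi(\sigma,d_{a+1}).$$

This is nonnegative by Corollary 1, and finitely many such exchanges sort $d$. At the first exchange, $d_a\ne d_{a+1}$ forces $\ell_a>\ell_{a+1}$. The decrease is therefore strict if $\Sigma$ is not a multiple of $I$.

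(b) Put $d^\circ_a=\mathbb E[u_a^*\Sigma u_a\mid\ell]$. Then

$$\mathbb E\big[\|\hat\Sigma-\Sigma\|_F^2\,\big|\,\ell\big]=\|d-d^\circ\|^2+\operatorname{tr}\Sigma^2-\|d^\circ\|^2 .$$

By (1), $d^\circ$ belongs to the cone. The projection inequality gives

$$\|d-d^\circ\|^2\ge\|d^{\rm iso}-d^\circ\|^2+\|d-d^{\rm iso}\|^2 .$$

Taking expectations proves (b). ∎

Thus an equivariant estimator of finite risk that is not order-preserving is inadmissible under every overlap loss. When $p>n+1$, the sorted estimator may depend on the random basis of the null space, and is then a randomized estimator. The estimator in (b) never does: averaging $d^{\rm iso}$ over the null block keeps it in the cone and does not increase its distance from $d$, so it is already constant there.

The ordering passes to the high-dimensional limit. Under the assumptions of [5], the measures that place masses $1/p$ and $u_a^*\Sigma u_a/p$ at each $\ell_a$ converge to $F(dx)$ and $\delta(x)F(dx)$, respectively. Here $\delta$ is the optimal nonlinear shrinkage function.

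**Corollary 2 (Nonlinear shrinkage is monotone).** Suppose that $\|\Sigma\|$ stays bounded and that these two measures converge weakly in probability to the deterministic limits above. Then $\delta(x)\le\delta(y)$ for $F\otimes F$-almost every pair with $x<y$.

*Proof.* Let $g,h\ge0$ be continuous with compact supports, the support of $g$ lying to the left of that of $h$. By (1),

$$\mathbb E\,\frac1{p^2}\sum_{a,c}g(\ell_a)h(\ell_c)\,\big(u_c^*\Sigma u_c-u_a^*\Sigma u_a\big)\ge0 .$$

Bounded convergence gives $\iint g(x)h(y)(\delta(y)-\delta(x))\,F(dx)F(dy)\ge0$. As $g$ and $h$ are arbitrary, the claim follows. ∎

### B. Power of Tests for Sphericity

Call a statistic *monotone* if it is a continuous non-decreasing function of the ratios. Every continuous Schur-convex function of the normalized nonzero eigenvalues is monotone. Indeed, for each $k<m$,

$$\frac{\ell_1+\dots+\ell_k}{\ell_{k+1}+\dots+\ell_m}=\frac{\sum_{a\le k}\ell_a/\ell_k}{\sum_{k<a\le m}\ell_a/\ell_k}$$

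is non-decreasing in every ratio. Larger ratios therefore give a normalized spectrum that is larger in the majorization order. The class contains

$$\frac{\sum_a\ell_a^2}{(\sum_a\ell_a)^2},\qquad\frac{\ell_1}{\sum_a\ell_a},\qquad\frac{\ell_1}{\ell_m},\qquad\frac{\frac1m\sum_a\ell_a}{(\prod_a\ell_a)^{1/m}}, \tag{10}$$

where $a$ runs from $1$ to $m$. These are the statistics of [12], [13], [14] and, for $n\ge p$, the likelihood ratio test.

**Corollary 3 (Monotone power).** A test that rejects sphericity for large values of a monotone statistic has power non-decreasing in each $\sigma_i/\sigma_{i+1}$, and is therefore unbiased. If $\Sigma=\sigma(I+\rho\Sigma_{\rm sig})$ with $\Sigma_{\rm sig}\succeq0$, its power is non-decreasing in the signal-to-noise ratio $\rho$.

This follows from Theorem 2. For the last claim, note that $(1+\rho x)/(1+\rho y)$ is non-decreasing in $\rho$ when $x\ge y\ge0$.

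### C. Exact Size of Tests for the Number of Signals

For $0\le k\le m-2$, the hypothesis of at most $k$ signals is

$$H_k:\ \sigma_{k+1}=\dots=\sigma_p .$$

The common value and the $k$ leading eigenvalues are unknown. Tests of $H_k$ use the trailing ratios $R^{(k)}=(R_{k+1},\dots,R_{m-1})$. For example, the Bartlett–Lawley test applies the last statistic in (10) to $\ell_{k+1},\dots,\ell_m$. Its null distribution depends on the leading population eigenvalues, and the next result finds the worst case.

**Theorem 4 (Least favorable null distribution).** For every $\Sigma$ satisfying $H_k$,

$$R^{(k)}(\Sigma)\ \le_{\rm st}\ R^0_{p-k,\,n-k}. \tag{11}$$

For every monotone statistic $T$ and every threshold $x$,

$$\sup_{\Sigma\in H_k}\mathbb P\big(T(R^{(k)})>x\big)=\mathbb P\big(T(R^0_{p-k,\,n-k})>x\big). \tag{12}$$

*Proof.* By scale invariance, write $\Sigma=\operatorname{diag}(\Sigma_1,I_{p-k})$ with $\Sigma_1\succeq I_k$. The case $k=0$ is immediate, so assume $k\ge1$.

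For $\tau\ge1$, put $\Sigma(\tau)=\operatorname{diag}(\tau\Sigma_1,I_{p-k})$. This multiplies the $k$th population ratio by $\tau$ and leaves the others unchanged. Theorem 2 gives

$$R^{(k)}(\Sigma)\le_{\rm st}R^{(k)}(\Sigma(\tau)).$$

In Appendix B, we show that $R^{(k)}(\Sigma(\tau))$ converges in distribution to $R^0_{p-k,n-k}$ as $\tau\to\infty$. This proves (11), and hence the upper bound in (12).

Each $\Sigma(\tau)$ satisfies $H_k$, and the set $\{T>x\}$ is open. The matching lower bound follows from the portmanteau theorem. ∎

The smallest valid threshold is therefore a quantile of a white Wishart statistic, which has no unknown parameters.

**Corollary 4 (Overestimating the number of signals).** Test $H_0,H_1,\dots,H_{m-2}$ in turn, with thresholds for which the right side of (12) is at most $\alpha$. Let $\hat k$ be the first index not rejected, or $m-1$ if all are rejected. If $H_{k_0}$ holds, then $\mathbb P(\hat k>k_0)\le\alpha$.

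Indeed, $\hat k>k_0$ requires the rejection of $H_{k_0}$.

**Remark 2 (Comparison with interlacing).** Interlacing bounds every trailing eigenvalue from above by its counterpart in the reduced white model. Both terms of a ratio then move in the same direction, so interlacing alone does not give (11).

## V. Numerical Results

We illustrate Theorem 4 in a case that has closed forms: complex data with $p=n=3$, $k=1$ and $T=\ell_2/\ell_3$.

First take $\Sigma=I$. The eigenvalues of $GG^*$ have density proportional to $e^{-\sum_a\ell_a}\prod_{a<c}(\ell_a-\ell_c)^2$. On this scale, $\ell_3$ is exponential with rate $3$. It is independent of the gap $\ell_2-\ell_3$, whose density at $s$ is proportional to $s^2(12+6s+s^2)e^{-2s}$. Hence

$$\mathbb P(T\le x)=\tfrac12z^3+\tfrac38z^4+\tfrac18z^5,\qquad z=\frac{2(x-1)}{2x+1}.$$

For a white model with two variables and $N$ observations, the variable $(T-1)/(T+1)$ has density proportional to $y^2(1-y^2)^{N-2}$ on $(0,1)$. The least favorable law has $N=2$, so its distribution function is $((x-1)/(x+1))^3$.

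**Table II: Rejection probability $\mathbb P(T>x)$**

| $x$ | 2 | 5 | 20 | 100 |
|---|---|---|---|---|
| At $\Sigma=I$ | 0.957 | 0.677 | 0.240 | 0.053 |
| Exact size from (12) | 0.963 | 0.704 | 0.259 | 0.058 |

The exact 5% threshold is about $117$. Reducing the number of observations from $n$ to $n-k$ matters: calibrating with $N=3$ gives a threshold of about $21.7$, whose true size is about 24%.

## VI. Conclusions

We have shown that Gaussian sample principal components are correctly ordered in conditional expectation, for every dimension, sample size and population covariance. This settles the order-preservation problem for all overlap losses. It also orders the sample eigenvalue ratios, which gives monotone power for tests of sphericity and the exact size of tests for the number of signals.

The results assume Gaussian observations, and the eigenvector ordering concerns conditional means. Future work could consider ordering the full conditional distributions, or extending Theorem 4 to deterministic low-rank signals.

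## Appendix A: Proofs of Lemmas 1 and 3

*Proof of Lemma 1.* Let $\nu$ be a probability law on symmetric or Hermitian matrices that is invariant under conjugation. Under $\nu$, a uniformly chosen eigenbasis $U$ is Haar distributed and independent of the eigenvalues $\lambda$.

Suppose that $Y$ has density $h(\lambda)e^{\operatorname{tr}BY}$ with respect to $\nu$, where $B=\operatorname{diag}(b)$. Since $\operatorname{tr}BY=\sum_{i,a}b_i\lambda_a|U_{ia}|^2$, Bayes' formula shows that $U$ has conditional law $\mu_{b,\lambda}$.

For (a), take $\nu$ to be the law of $S$ at $\Sigma=I$. For any $n$ and $p$, the likelihood ratio is proportional to

$$\exp\Big(\frac{n\beta}2\operatorname{tr}S\Big)\exp\Big(-\frac{n\beta}2\operatorname{tr}\Sigma^{-1}S\Big).$$

For (b), take $\nu$ to be the law of $W(1)$. The likelihood ratio of $(2/\beta)B+W(1)$ is proportional to $e^{\operatorname{tr}BY}$. ∎

*Proof of Lemma 3.* Equation (5) does not involve the eigenvectors, so the trajectory $\lambda$ is a function of the diagonal entries of $Z$. Given these entries, the off-diagonal entries are still Brownian motions.

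Put $x_a=u_a^*\Theta u_a$. Itô's formula and (6) give

$$dx_a=2\operatorname{Re}\sum_{c\ne a}\frac{u_a^*\Theta u_c\,dZ_{ca}}{\lambda_a-\lambda_c}+\sum_{c\ne a}\frac{x_c-x_a}{(\lambda_a-\lambda_c)^2}\,dt .$$

For almost every trajectory, the gaps are bounded away from zero on $[0,1]$. Also $|u_a^*\Theta u_c|\le\|\Theta\|$. The stochastic integral is therefore a martingale under the conditional law, and taking conditional expectations gives (3). ∎

## Appendix B: The Strong-Signal Limit

Split $G$ into its first $k$ rows $G_1$ and its remaining rows $G_2$. Under $\Sigma(\tau)$, the nonzero eigenvalues of $nS$ are those of $\tau A+C$, where

$$A=G_1^*\Sigma_1G_1,\qquad C=G_2^*G_2 .$$

Almost surely $A$ has rank $k$. Relative to its range and its kernel, write

$$A=\begin{pmatrix}A_1&0\\0&0\end{pmatrix},\qquad C=\begin{pmatrix}C_1&C_2\\C_2^*&C_0\end{pmatrix},\qquad A_1\succ0 .$$

Let $\lambda_j(\cdot)$ denote the $j$th largest eigenvalue. Cauchy interlacing gives $\lambda_{k+j}(\tau A+C)\le\lambda_j(C_0)$. In the other direction, for every $\varepsilon>0$,

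$$\tau A+C\ \succeq\ \begin{pmatrix}\tau A_1+C_1-\varepsilon^{-1}C_2C_2^*&0\\0&C_0-\varepsilon I\end{pmatrix}.$$

For large $\tau$, all $k$ eigenvalues of the upper block exceed $\|C_0\|$, so $\lambda_{k+j}(\tau A+C)\ge\lambda_j(C_0)-\varepsilon$. Hence $\lambda_{k+j}(\tau A+C)\to\lambda_j(C_0)$.

Finally, $C_0=(G_2Q)^*(G_2Q)$, where the columns of $Q$ form an orthonormal basis of $\ker G_1$. Since $Q$ is independent of $G_2$, the matrix $G_2Q$ is a standard Gaussian matrix of size $(p-k)\times(n-k)$. Its $m-k$ singular values are almost surely positive. The trailing ratios therefore converge almost surely to a vector with the law of $R^0_{p-k,n-k}$. ∎
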